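\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\infl}{inf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\aug}{aug}

\begin{document}
\title[Exponent of the homology of a nilpotent group]{A polynomial bound for the exponent of the homology of a nilpotent group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $n$-th integral homology group of a nilpotent group of class $c$ and exponent $e$ is annihilated by $(e\cdot\lcm(1,\dots,cn))^{\lceil n/2\rceil}$. For a $p$-group, its exponent is therefore at most $(cne)^{\lceil n/2\rceil}$. The bounds obtained from the spectral sequence of a group extension involve a power of $e$ that grows with the class. Here the power does not depend on the class, and it is best possible in every odd degree. In degree two we obtain the bound $(c+1)e$ for the Schur multiplier of a $p$-group, and for extensions with a nilpotent kernel we invert the inflation map, up to an explicit factor, on the level of group extensions.
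\end{abstract}

\maketitle

\section{Introduction}
The usual way to get at the homology or cohomology of a nilpotent group $G$ is to write it as an extension
\[1\longrightarrow N\longrightarrow G\longrightarrow Q\longrightarrow 1\]
of simpler groups and to apply the Lyndon-Hochschild-Serre spectral sequence. In low degrees a single such step is well understood. Dekimpe, Hartl and Wauters \cite{DHW} constructed a seven-term exact sequence with explicit maps, and Huebschmann \cite{Hue} compared these maps with the ones coming from the spectral sequence. It is much less clear what happens when many steps are combined. Each of them contributes torsion, and the spectral sequence does not tell us whether these contributions pile up.

Suppose that $G$ is a finite $p$-group of exponent $e$ and class $c\geq 2$, and write $H_n(G)$ for its integral homology. A conjecture attributed to Schur predicted that $e$ annihilates the multiplier $H_2(G)$. Counterexamples were found by Bayes, Kautsky and Wamsley \cite{BKW} and by Vaughan-Lee \cite{VL1}. On the positive side, $H_2(G)$ is annihilated by $e^{\lceil c/2\rceil}$ (Ellis \cite{Ell}), by $e^{2\lfloor\log_2c\rfloor}$ (Moravec \cite{Mor1}), by $e^{\lfloor\log_{p-1}c\rfloor+1}$ if $p$ is odd (Sambonet \cite{Sam}), and by $e\,p^{(c-1)\lfloor\log_pc\rfloor}$ (Mashayekhy, Hokmabadi and Mohammadzadeh \cite{MHM}). For further results in degree two, see \cite{Tho}, \cite{VL2} and \cite{XZ}. In an arbitrary degree $n$, Moravec \cite{Mor2} recently used the spectral sequence to obtain the annihilator $e^{1+n(d-1)}$, where $d\leq\lfloor\log_2c\rfloor+1$ is the derived length. He also gave a bound in terms of $n$ and $e$ alone, which is a product of orders of restricted Burnside groups. None of the bounds we have quoted is polynomial in $e$ and $c$ together, even for $n=2$.

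In this paper, we prove such a polynomial bound in every degree. Put $\ell(w)=\lcm(1,\dots,w)$. We show that for every nilpotent group $G$ of class $c$ and exponent $e$, and for all $n\geq1$,
\[\big(e\,\ell(cn)\big)^{\lceil n/2\rceil}\cdot H_n(G)=0\]
(theorem \ref{main}). The $p$-part of $\ell(w)$ is at most $w$, so for a $p$-group this gives
\[\exp H_n(G)\leq (cne)^{\lceil n/2\rceil}.\]
Through the Sylow subgroups, the estimate applies to all finite groups. When $n$ is odd or $n=2$, no bound that is polynomial in $c$ can involve a smaller power of $e$. For $n=2$ we can replace $\ell(2c)$ by $\ell(c+1)$, so that Schur's conjecture holds for all $p$-groups up to a factor of at most $c+1$.

We do not know whether there is a bound that is polynomial in $e$ alone. Neither do we determine the best possible dependence on $c$, or the best power of $e$ in the even degrees $n\geq4$.

The proof does not decompose $G$ into extensions. It plays off two maps on a free resolution of $G$ against each other: a logarithm, which accounts for the factors $\ell(cn)$, and the power map $g\mapsto g^e$, which accounts for the factors $e$. Several ingredients are borrowed from other contexts. The additivity of the logarithm modulo commutators underlies Oliver's work on Whitehead groups \cite{Oli}. Our periodic complex is a truncation of the $X$-complex of Cuntz and Quillen \cite{CQ}, and its homology is the familiar cyclic homology of a tensor algebra \cite[3.1]{Lod}. The way we use it is modelled on Goodwillie's vanishing theorem for periodic cyclic homology \cite{Goo} and on the power operations in cyclic homology \cite[4.5--4.6]{Lod}. In degree two, the strategy of bounding the multiplier by showing that a power map is a homomorphism is taken from Moravec \cite{Mor1}.

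We first collect some facts on free groups with weighted generators (section \ref{weighted}). In section \ref{simplicial} we resolve $G$ by such groups and show that $H_n(G)$ is detected in weights at most $cn$. The periodic complex is introduced in section \ref{periodic}. After that we construct the logarithm and the power operation (sections \ref{logarithm} and \ref{power}), and we combine them in section \ref{bound}. In section \ref{degree_two} we sharpen the result in degree two and relate it to the seven-term sequence. In section \ref{example} we use the general linear groups over $\Z/p^s$ to show that the power of $e$ cannot be lowered.

\section{Filtered groups and weighted free groups}\label{weighted}

A \emph{filtered group} is a group $\Gamma$ with a chain of subgroups $\Gamma=\Gamma_{(1)}\supseteq\Gamma_{(2)}\supseteq\cdots$ that has trivial intersection and satisfies $[\Gamma_{(i)},\Gamma_{(j)}]\subseteq\Gamma_{(i+j)}$. The \emph{weight} $|g|$ of an element $g\neq1$ is the largest $w$ with $g\in\Gamma_{(w)}$, and we put $|1|=\infty$. A homomorphism is \emph{filtered} if it does not lower weights. The commutator turns $\gr\Gamma=\bigoplus_w\Gamma_{(w)}/\Gamma_{(w+1)}$ into a graded Lie ring. We write $I(\Gamma)$ for the kernel of the augmentation $\aug:\Z\Gamma\to\Z$.

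Let $X$ be a set in which every element $x$ is given a positive integer $|x|$, and let $F$ be the free group on $X$. Let $T=\bigoplus_{w\geq0}T_w$ be the free associative ring on symbols $\xi_x$ of weight $|x|$. The Magnus homomorphism $\Z F\to\prod_wT_w$ sends $x$ to $1+\xi_x$. Denote by $J_w$ the ideal of those elements whose image has no terms of weight less than $w$. Then $J_w=\Z F$ for $w\leq0$, the ideal $J_1$ is $I=I(F)$, and
\[\Z F/J_w\cong T_0\oplus\dots\oplus T_{w-1}.\]
Recall that $I$ is a free left $\Z F$-module on the elements $x-1$. Sorting monomials by their last letter, we see that for $w\geq1$
\begin{equation}\label{fox}
J_w=\bigoplus_{x\in X}J_{w-|x|}\,(x-1).
\end{equation}
In particular, $J_w$ is generated as a left ideal by the \emph{monomials} $(x_1-1)\cdots(x_m-1)$ with $|x_1|+\dots+|x_m|\geq w$.

Put $F_{(w)}=F\cap(1+J_w)$. We use the theorem of Magnus and Witt in the weighted form due to Lazard \cite[Chapter I]{Laz}. It says that $F$ is a filtered group, that $L=\gr F$ is the free Lie ring on the weighted set $X$, with enveloping ring $U(L)=T$, and that every map from $X$ to a filtered group which does not lower weights extends to a filtered homomorphism on $F$. We call $F$ a \emph{weighted free group}. If all generators have weight $1$, then $F_{(w)}$ is the term $\gamma_w(F)$ of the lower central series.

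By the description of $J_w$ in terms of monomials, a filtered homomorphism between weighted free groups preserves these ideals. From now on, ``natural'' means natural for such homomorphisms; they do not have to respect the bases. Let $V$ be the abelianization of $F$ and let
\[\varepsilon:I\to V\]
be the homomorphism sending $g-1$ to the class of $g$. The subgroup $V_{(w)}=\varepsilon(J_w)$ is spanned by the generators of weight at least $w$, and $V_{(w)}/V_{(w+1)}$ is naturally the part of weight $w$ of $L/[L,L]$.

We will also need to know how the ideals $J_w$ meet the group ring of a subgroup $R\leq F$. Give $R$ the filtration $R_{(w)}=R\cap F_{(w)}$, so that $\gr R$ is a Lie subring of $L$. Write $U^+(\gr R)$ for the augmentation ideal of its enveloping ring.

\begin{lemma}\label{subgroup}
For $w\geq1$, the group $I(R)\cap J_w$ is spanned by the products $(r_1-1)\cdots(r_m-1)$ with $r_i\in R$ and $\sum|r_i|\geq w$. The graded group associated to this filtration of $I(R)$ is naturally isomorphic to $U^+(\gr R)$.
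\end{lemma}
\begin{proof}
Let $J'_w\subseteq J_w$ be the span of these products, and put $J'_0=\Z R$. The map $r\mapsto r-1$ induces a surjective ring homomorphism $U(\gr R)\to\bigoplus_wJ'_w/J'_{w+1}$. Its composition with the map to $\bigoplus_wJ_w/J_{w+1}=U(L)$ is induced by the inclusion $\gr R\subseteq L$. Both Lie rings are free as abelian groups. By the Poincar\'e-Birkhoff-Witt theorem, their enveloping rings are torsion-free and the composition is injective after tensoring with $\Q$, so it is injective. It follows that the first map is an isomorphism and that $J'_w\cap J_{w+1}=J'_{w+1}$. Since $J'_1=I(R)$, induction gives $I(R)\cap J_w=J'_w$.
\end{proof}

\section{A simplicial point of view}\label{simplicial}

In this section, $G$ is a finite $p$-group of class at most $c$, filtered by its lower central series.

For a filtered group $\Gamma$, let $\F\Gamma$ be the weighted free group with one generator $[g]$ of weight $|g|$ for every $g\neq1$, and put $[1]=1$. The maps $[g]\mapsto g$ and $[g]\mapsto[[g]]$ make $\F$ into a cotriple on the category of filtered groups. We obtain a simplicial weighted free group $F_\bullet$, with $F_s=\F^{s+1}G$, and an augmentation $F_\bullet\to G$ (see \cite[8.6]{Wei}). Let $R_\bullet$ be its kernel. Applying the constructions of section \ref{weighted} in each simplicial degree, we get simplicial objects $V_\bullet$, $L_\bullet$ and $T_\bullet$.

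The maps of pointed sets $g\mapsto[g]$ form an extra degeneracy for $F_\bullet\to G$, and they preserve weights. Hence they contract each of the simplicial groups $R_{\bullet,(w)}$. We call a simplicial abelian group \emph{acyclic} if all its homotopy groups, including $\pi_0$, are zero. The long exact homotopy sequence now shows that
\begin{equation}\label{acyclic}
\gr R_\bullet\ \text{ is acyclic.}
\end{equation}
In weights greater than $c$, the Lie rings $\gr R_\bullet$ and $L_\bullet$ coincide.

We will repeatedly use the following observation of Dold \cite{Dol}. An acyclic simplicial abelian group $A_\bullet$ that is free in each degree is simplicially homotopy equivalent to zero. Consequently its symmetric and exterior powers of positive degree are again contractible, and so is its degreewise tensor product with any simplicial abelian group.

To relate $F_\bullet$ to the homology of $G$, consider for any group $\Gamma$ the reduced normalized bar complex
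\[B_i(\Gamma)=I(\Gamma)^{\otimes i}\quad(i\geq1),\qquad
\partial(a_1\otimes\dots\otimes a_i)=\sum_{j=1}^{i-1}(-1)^j\,a_1\otimes\dots\otimes a_ja_{j+1}\otimes\dots\otimes a_i.\]
It computes $H_i(\Gamma)$ for $i\geq1$. For a weighted free group $F$, the groups $J_{w_1}\otimes\dots\otimes J_{w_i}$ with all $w_j\geq1$ and $\sum w_j\geq w$ span a natural subcomplex $B(F)_{(w)}$.

\begin{lemma}\label{bar}
For $w\geq 1$, the complex $B(F)_{(w)}$ has homology only in degree $1$, and $\varepsilon$ identifies this homology with $V_{(w)}$.
\end{lemma}
\begin{proof}
For $a\in\Z F$ and $x\in X$, put
\[\sigma\big(a_1\otimes\dots\otimes a_{i-1}\otimes a(x-1)\big)=(-1)^i\,a_1\otimes\dots\otimes a_{i-1}\otimes(a-\aug a)\otimes(x-1).\]
By (\ref{fox}), this defines a map that preserves $B(F)_{(w)}$. Expanding, we find that $\partial\sigma+\sigma\partial$ is the identity in degrees $i\geq2$. In degree $1$, the map $1-\partial\sigma$ sends $a(x-1)$ to $(\aug a)(x-1)$, so it vanishes on the kernel of $\varepsilon$.
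\end{proof}

The group $B_i(\Gamma)$ is a functor of the pointed set underlying $\Gamma$. So the extra degeneracy shows that $B_i(F_\bullet)\to B_i(G)$ is a resolution for every $i$. Together with lemma \ref{bar} for $w=1$, this gives the well-known isomorphisms
\[H_n(G)\cong H_n\big(\Tot B(F_\bullet)\big)\cong\pi_{n-1}(V_\bullet),\]
which we use as an identification. The next lemma is the place where the class of $G$ enters.

\begin{lemma}\label{high_weight}
If $w>cn$, then $\pi_{n-1}(V_{\bullet,(w)}/V_{\bullet,(w+1)})=0$.
\end{lemma}
\begin{proof}
Since $L$ is free as an abelian group and $U(L)=T$ is a free ring, the Chevalley-Eilenberg complex
\[\cdots\longrightarrow\Lambda^3L\longrightarrow\Lambda^2L\longrightarrow L\longrightarrow L/[L,L]\longrightarrow0\]
is exact. It is natural and graded by weight. So it is enough to show that the part of weight $w$ of $\Lambda^iL_\bullet$ is acyclic for $1\leq i\leq n$. This part is a direct sum of tensor products of exterior powers of the homogeneous components of $L_\bullet$. As $w>ci$, each of these tensor products contains a positive exterior power of a component of weight greater than $c$. Such a component is acyclic by (\ref{acyclic}), and Dold's observation applies.
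\end{proof}

\begin{proposition}\label{detection}
The map $H_n(G)=\pi_{n-1}(V_\bullet)\to\pi_{n-1}(V_\bullet/V_{\bullet,(cn+1)})$ is injective.
\end{proposition}
\begin{proof}
By lemma \ref{high_weight}, the image of $\pi_{n-1}(V_{\bullet,(w)})$ in $H_n(G)$ is the same for all $w>cn$. We have to show that it is zero, so we can take $w$ as large as we want.

By lemma \ref{bar}, an element of this image comes from a cycle in $\Tot B(F_\bullet)_{(w)}$. It is therefore represented by a cycle $z\in B_n(G)$ in the image of $B_n(F_0)_{(w)}$. Since $\gamma_i(G)\subseteq1+I(G)^i$, the ideal $J_i$ is mapped into $I(G)^i$. Thus $z$ is a sum of tensors in which at least one factor belongs to $I(G)^{\lceil w/n\rceil}$. Now $G$ is a finite $p$-group, so a power of $I(G)$ is contained in $pI(G)$, and a higher power is contained in $|G|\,I(G)$. For large $w$ we find that $z=|G|z'$, where $z'$ is a cycle because $B(G)$ is torsion-free. As $|G|$ annihilates $H_n(G)$, the class of $z$ is zero.
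\end{proof}

\section{A periodic complex}\label{periodic}

Let $F$ be a weighted free group. Conjugation $g^h=h^{-1}gh$ extends bilinearly to a right action $(a,u)\mapsto a^u$ of $\Z F$ on itself. The formula $a^{x-1}=x^{-1}\big(a(x-1)-(x-1)a\big)$ shows that
\begin{equation}\label{conjugation}
a^u\in J_{i+j}\quad\text{for all } a\in J_i\text{ and }u\in J_j.
\end{equation}
Using this action on the first factor, we form the tensor product
\[\Omega=\Z F\otimes_{\Z F}I=\bigoplus_{x\in X}\Z F\otimes(x-1).\]
Let $\Omega_{(w)}$ be the sum of the images of the groups $J_i\otimes J_j$ with $j\geq1$ and $i+j\geq w$. This subgroup is natural, and by (\ref{fox}) and (\ref{conjugation}) it equals $\bigoplus_xJ_{w-|x|}\otimes(x-1)$.

For $g,h\in F$, write $\langle g,h\rangle=g\otimes(h-1)$. Then
\begin{equation}\label{cocycle}
\langle g,hh'\rangle=\langle g,h\rangle+\langle g^h,h'\rangle.
\end{equation}
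We define two natural homomorphisms by
\[b:\Omega\to I,\quad b\langle g,h\rangle=g^h-g,\qquad\text{and}\qquad d:I\to\Omega,\quad d(g-1)=\langle g,g\rangle.\]

To compute with these maps, it is convenient to use the notation of differential forms. Put $a\,du=\langle ua,u\rangle$ for $a,u\in F$, and extend this bilinearly to $a,u\in\Z F$. For $a=1$ and $u\in I$, this is the element $du$ that we have just defined. From (\ref{cocycle}) and the definition of $b$ we get
\begin{equation}\label{leibniz}
a\,d(uv)=va\,du+au\,dv\qquad\text{and}\qquad b(a\,du)=au-ua,
\end{equation}
first for group elements and then by linearity for all $a,u,v\in\Z F$.

Both maps preserve the filtrations. For $b$ this is (\ref{conjugation}). For $d$, take $a\in\Z F$ and a monomial $u$ of weight at least $w$. Then $d(au)=u\,da+a\,du$. The first term lies in the image of $J_w\otimes I$, and by (\ref{leibniz}) the second is a sum of terms $a'\,dx$ with $x\in X$ and $a'\in J_{w-|x|}$.

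Now fix an integer $W\geq1$. For $j\geq0$, put $C_j=I/J_{W+1}$ if $j$ is even and $C_j=\Omega/\Omega_{(W+1)}$ if $j$ is odd. We obtain a natural sequence
\[C(F):\qquad\cdots\xrightarrow{\ d\ }C_3\xrightarrow{\ b\ }C_2\xrightarrow{\ d\ }C_1\xrightarrow{\ b\ }C_0\longrightarrow0.\]

\begin{lemma}\label{homology_C}
The sequence $C=C(F)$ is a chain complex with the following properties.
\begin{itemize}
\item $H_0(C)$ is the quotient of the ring $I/J_{W+1}$ by the span of the commutators $au-ua$, and it is a free abelian group.
\item $H_j(C)=0$ if $j>0$ is even.
\item $\ell(W)H_j(C)=0$ if $j$ is odd.
\end{itemize}
\end{lemma}
\begin{proof}
The description of the image of $b$ follows from (\ref{leibniz}). For the other statements we may use the basis $X$. The map $a\,dx\mapsto a(x-1)$, for $x\in X$, is an isomorphism $\Omega\to I$ that takes $\Omega_{(w)}$ onto $J_w$. It identifies every $C_j$ with the free abelian group on the non-empty monomials of weight at most $W$.

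Let $t$ be the operator that moves the last letter of a monomial to the front. By (\ref{leibniz}), on monomials of length $m$ we have
\[b=1-t\qquad\text{and}\qquad d=1+t+\dots+t^{m-1}.\]
So $C$ is a direct sum, over the $t$-orbits of monomials, of the standard complexes computing the homology of $\Z/m$ with coefficients in the permutation module on the orbit. By Shapiro's lemma, such a summand has the integral homology of the stabilizer of a monomial. This stabilizer is a cyclic group of order at most $m\leq W$, and the lemma follows.
\end{proof}

We write $\overline V=V/V_{(W+1)}$. The map $\varepsilon$ induces a natural map $C_0\to\overline V$ that vanishes on commutators. We denote it, as well as the induced maps $H_0(C)\to\overline V$ and $C\to\overline V$, again by $\varepsilon$. In the last case, $\overline V$ is seen as a complex concentrated in degree zero.

\section{Construction of $\Log$}\label{logarithm}

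We want to show that a small multiple of every homology class comes from the complex $C$. The first step is to go back from $V$ to $H_0(C)$. For $g\in F$, the element
\[\sum_{i=1}^W(-1)^{i-1}\,\frac{\ell(W)}{i}\,(g-1)^i\]
has integral coefficients, so it has a class $\Log(g)\in H_0(C)$.

\begin{lemma}\label{log_additive}
The map $\Log$ induces a natural homomorphism $V\to H_0(C)$, and $\varepsilon\circ\Log$ is $\ell(W)$ times the projection $V\to\overline V$.
\end{lemma}
\begin{proof}
In the nilpotent algebra $(I/J_{W+1})\otimes\Q$, the sum above equals $\ell(W)\log g$. By the Baker-Campbell-Hausdorff formula, $\log(gh)-\log g-\log h$ is a rational combination of commutators. Hence $\Log(gh)-\Log(g)-\Log(h)$ is a torsion element of $H_0(C)$, and it is zero by lemma \ref{homology_C}. Naturality is clear from the formula. The last statement holds because $\varepsilon(I^2)=0$.
\end{proof}

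We now return to the resolution $F_\bullet$ of section \ref{simplicial}. Fix $n\geq1$ and put $k=\lceil n/2\rceil$. The double complex $C(F_\bullet)$ comes with a map
\[\varepsilon_*:H_{n-1}\big(\Tot C(F_\bullet)\big)\to\pi_{n-1}(\overline V_\bullet).\]

\begin{proposition}\label{lifting}
Let $\alpha\in\pi_{n-1}(V_\bullet)$ and let $\overline\alpha$ be its image in $\pi_{n-1}(\overline V_\bullet)$. Then $\ell(W)^k\,\overline\alpha$ lies in the image of $\varepsilon_*$.
\end{proposition}
\begin{proof}
Consider the first quadrant spectral sequence
\[E^2_{s,j}=\pi_s\big(H_j(C(F_\bullet))\big)\ \Longrightarrow\ H_{s+j}\big(\Tot C(F_\bullet)\big).\]
The class $\Log_*\alpha$ belongs to $E^2_{n-1,0}$. The differentials leaving this position take values in subquotients of $E^2_{n-2-j,\,j}$, for $1\leq j\leq n-2$. By lemma \ref{homology_C}, these groups vanish for even $j$ and are annihilated by $\ell(W)$ for odd $j$. There are exactly $k-1$ odd values of $j$ in this range. So $\ell(W)^{k-1}\Log_*\alpha$ survives to $E^\infty_{n-1,0}$, which means that it is the image of a class $z\in H_{n-1}(\Tot C(F_\bullet))$ under the edge map. By lemma \ref{log_additive}, $\varepsilon_*z=\ell(W)^k\,\overline\alpha$.
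\end{proof}

\section{Construction of $\psi$}\label{power}

So far we have not used the exponent of $G$. Let $e$ be a positive integer. For a weighted free group $F$, let $\psi:\Z F\to\Z F$ be the additive map with $\psi(g)=g^e$ for all $g\in F$. It preserves $I$ and commutes with conjugation. So it also induces a map on $\Omega$, given by $\psi\langle g,h\rangle=\langle g^e,h\rangle$.

\begin{lemma}\label{psi}
The natural maps $\psi$ preserve the subgroups $J_w$ and $\Omega_{(w)}$. Moreover,
\[b\circ\psi=\psi\circ b,\qquad d\circ\psi=e\,\psi\circ d,\qquad\varepsilon\circ\psi=e\,\varepsilon.\]
\end{lemma}
\begin{proof}
On $\Z F$, the map $\psi$ is the composition of the ring homomorphism $\Z F\to(\Z F)^{\otimes e}$, $g\mapsto g\otimes\dots\otimes g$, with the multiplication map. Filter $(\Z F)^{\otimes e}$ by total weight. The first map sends $x-1$ to an element of weight at least $|x|$, so it preserves the filtrations, and so does the second. This proves the statement for $J_w$, and the one for $\Omega_{(w)}$ follows.

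The first and the third identity are immediate. Since $g$ commutes with $g^e$, formula (\ref{cocycle}) gives $\langle g^e,g^e\rangle=e\langle g^e,g\rangle$, which is the second identity.
\end{proof}

Let $R$ be a normal subgroup of $F$. We associate two subcomplexes $Z\subseteq D\subseteq C$ to it. For even $j$, we let $D_j$ be the image of $I(R)$ and $Z_j=0$. For odd $j$, we let $D_j$ be the image of $\Z R\otimes_{\Z F}I$ and $Z_j$ the image of $1\otimes I$. The definitions of $b$ and $d$ show that these are indeed subcomplexes, and they are natural in the pair $(F,R)$. If $R$ contains all $e$-th powers, then $\psi(C_j)\subseteq D_j$ for every $j$.

We apply this to the pair $(F_\bullet,R_\bullet)$.

\begin{lemma}\label{D_and_Z}
The inclusion $\Tot Z(F_\bullet)\to\Tot D(F_\bullet,R_\bullet)$ induces an isomorphism in homology.
\end{lemma}
\begin{proof}
It is enough to show that the simplicial abelian group $D_j/Z_j$ is acyclic for every $j$. Put $U^+=U^+(\gr R_\bullet)$. Its Poincar\'e-Birkhoff-Witt filtration has as quotients the positive symmetric powers of $\gr R_\bullet$. By (\ref{acyclic}), $U^+$ is acyclic, and so is each of its homogeneous components. It is also free abelian in each simplicial degree.

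For even $j$, lemma \ref{subgroup} shows that $D_j$ has a finite natural filtration whose quotients are the components of $U^+$ of weight at most $W$. So $D_j$ is acyclic.

For odd $j$, the decomposition $\Z R=\Z\oplus I(R)$ identifies $D_j/Z_j$ with the image in $C_j$ of
\[I(R)\otimes_{\Z F}I=\bigoplus_{x\in X}I(R)\otimes(x-1).\]
Filter this group by its intersections $\bigoplus_x(I(R)\cap J_{w-|x|})\otimes(x-1)$ with the $\Omega_{(w)}$. By (\ref{conjugation}) and lemma \ref{subgroup}, conjugation makes $U^+$ into a graded right $T$-module. Writing $T^+$ for the augmentation ideal of $T$, we get a natural map
\[U^+\otimes_TT^+\longrightarrow\gr\big(I(R)\otimes_{\Z F}I\big).\]
It is an isomorphism, since in each simplicial degree both sides equal $\bigoplus_xU^+\otimes\xi_x$. It remains to see that $U^+\otimes_TT^+$ is acyclic. As $T^+$ is a free left $T$-module, the natural bar complex
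\[\cdots\longrightarrow U^+\otimes T\otimes T^+\longrightarrow U^+\otimes T^+\longrightarrow U^+\otimes_TT^+\longrightarrow0\]
is exact. All the terms $U^+\otimes T^{\otimes i}\otimes T^+$ are acyclic by Dold's observation, so the last term is acyclic as well.
\end{proof}

\begin{proposition}\label{killing}
If $g^e=1$ for all $g\in G$, then $e^k$ annihilates the image of
\[\varepsilon_*:H_{n-1}\big(\Tot C(F_\bullet)\big)\to\pi_{n-1}(\overline V_\bullet).\]
\end{proposition}
\begin{proof}
The map $\psi$ is not a chain map, but we can rescale it. For $0\leq j\leq n-1$ we have $\lfloor j/2\rfloor\leq k-1$, so we can define
\[\Psi_j=e^{\,k-1-\lfloor j/2\rfloor}\,\psi:\ C_j\longrightarrow D_j.\]
By lemma \ref{psi}, these maps commute with $b$ and $d$, and $\varepsilon\circ\Psi_0=e^k\varepsilon$. They also commute with the simplicial operators.

Let $z$ be a cycle of degree $n-1$ in $\Tot C(F_\bullet)$. Its components lie in the $C_j$ with $j\leq n-1$, so $\Psi z$ is defined, and it is a cycle of $\Tot D(F_\bullet,R_\bullet)$. By lemma \ref{D_and_Z} it is homologous to a cycle of $\Tot Z(F_\bullet)$. But $\varepsilon$ vanishes on $Z$, since $Z_0=0$. We conclude that $e^k\varepsilon_*[z]=\varepsilon_*[\Psi z]=0$.
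\end{proof}

\section{The exponent of the homology groups}\label{bound}

We can now put the three propositions together.

\begin{theorem}\label{main}
Let $c$ and $e$ be positive integers, and let $G$ be a nilpotent group of class at most $c$ with $g^e=1$ for all $g\in G$. Then for every $n\geq1$,
\[\big(e\,\ell(cn)\big)^{\lceil n/2\rceil}\cdot H_n(G)=0.\]
\end{theorem}
\begin{proof}
Homology commutes with directed unions, and the finitely generated subgroups of $G$ are finite. In positive degrees, the homology of a finite group is generated by the images of the homology of its Sylow subgroups. So we may assume that $G$ is a finite $p$-group.

Take $W=cn$ and $k=\lceil n/2\rceil$, and let $\alpha\in H_n(G)=\pi_{n-1}(V_\bullet)$. By proposition \ref{lifting}, $\ell(W)^k\,\overline\alpha$ lies in the image of $\varepsilon_*$. By proposition \ref{killing}, $e^k\ell(W)^k\,\overline\alpha=0$. By proposition \ref{detection}, $e^k\ell(W)^k\alpha=0$.
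\end{proof}

The $p$-primary part of the homology of a finite group is a quotient of the homology of a Sylow $p$-subgroup. This gives the following consequence.

\begin{corollary}\label{finite}
Let $G$ be a finite group, and let $P\neq1$ be a Sylow $p$-subgroup, of class $c$ and exponent $e$. For $n\geq1$, the exponent of the $p$-primary part of $H_n(G)$ divides $\big(e\,p^{\lfloor\log_p(cn)\rfloor}\big)^{\lceil n/2\rceil}$. In particular, it is at most
\[(cne)^{\lceil n/2\rceil}\leq\big(ne\log_p|P|\big)^{\lceil n/2\rceil}.\]
\end{corollary}

The theorem also controls the effect of a nilpotent kernel on the cohomology of an extension with an arbitrary quotient.

\begin{corollary}\label{inflation}
Let $1\to N\to G\to Q\to1$ be an extension in which $N$ is nilpotent of class at most $c$ and of exponent dividing $e$, and let $M$ be a $Q$-module. For $n\geq1$, the cokernel of $\infl:H^n(Q,M)\to H^n(G,M)$ and the kernel of $\infl:H^{n+1}(Q,M)\to H^{n+1}(G,M)$ are annihilated by $(e\,\ell(cn))^{\lfloor(n+1)^2/4\rfloor}$.
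\end{corollary}
\begin{proof}
The universal coefficient sequence splits as a sequence of abelian groups. So for $1\leq j\leq n$, the group $H^j(N,M)$ is annihilated by $(e\,\ell(cn))^{\lceil j/2\rceil}$. In the Lyndon-Hochschild-Serre spectral sequence, the cokernel and the kernel in question are each built from one subquotient of $H^{n-j}(Q,H^j(N,M))$ for every such $j$. Finally, $\sum_{j=1}^n\lceil j/2\rceil=\lfloor(n+1)^2/4\rfloor$.
\end{proof}

\section{More on degree two}\label{degree_two}

For $n=2$ we do not need a resolution. The maps $\Log$ and $\psi$ then give a statement about power maps, with a slightly better constant.

\begin{theorem}\label{power_map}
Let $K$ be a nilpotent group of class at most $c$ in which all $e$-th powers are central. Then $x\mapsto x^{e\ell(c)}$ is a homomorphism from $K$ to its centre. In particular, the exponent of $[K,K]$ divides $e\,\ell(c)$.
\end{theorem}
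\begin{proof}
Write the centre $A$ of $K$ additively. Choose a surjection $F\to K$, $g\mapsto\overline g$, where $F$ is free on generators of weight $1$. Let $R$ be the pre-image of $A$, and take $W=c$. The homomorphism $I(R)\to A$, $r-1\mapsto\overline r$, vanishes on $I(R)^2$ and on the elements $r-1$ with $r\in\gamma_{c+1}(F)$. By lemma \ref{subgroup}, it vanishes on $I(R)\cap J_{c+1}$. Composing it with $\psi$ and using lemma \ref{psi}, we obtain a homomorphism
\[\varphi:I/J_{c+1}\to A,\qquad\varphi(g-1)=\overline g^{\,e}.\]
Since $\overline g^{\,e}$ is central, $\varphi(g^h-g)=0$. So $\varphi$ is defined on $H_0(C)$. Furthermore $\varphi(g^j-1)=j\varphi(g-1)$ for all $j$, and the binomial formula gives $\varphi((g-1)^i)=0$ for $i\geq2$. It follows that $\varphi(\Log(g))=\overline g^{\,e\ell(c)}$, and this is a homomorphism by lemma \ref{log_additive}.
\end{proof}

If $G=F/R$ has class $c$ and exponent $e$, then $K=F/[R,F]$ has class at most $c+1$ and its $e$-th powers are central. By Hopf's formula, $H_2(G)$ is a subgroup of $[K,K]$.

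\begin{corollary}\label{schur}
If $G$ is nilpotent of class $c$ and exponent $e$, then $e\,\ell(c+1)$ annihilates $H_2(G)$. If $G$ is a $p$-group, the exponent of $H_2(G)$ divides $e\,p^{\lfloor\log_p(c+1)\rfloor}$, so it is at most $(c+1)e$.
\end{corollary}

\begin{remark}
The bound is attained by Vaughan-Lee's group of exponent $5$ and class $9$, whose multiplier has exponent $25$ \cite{VL1}. For a finite $p$-group $G$, theorem \ref{power_map} also shows that the order of $y^{-e}x^{-e}(xy)^e$ in $F/[R,F]$ divides $p^{\lfloor\log_p(c+1)\rfloor}$, for all $x$ and $y$. Vaughan-Lee \cite{VL2} computed the largest possible order for small $c$. For $c=12$ he found $8$ when $e\geq8$ is a power of $2$, and $9$ when $e\geq9$ is a power of $3$. In both cases this equals our bound.
\end{remark}

We can use theorem \ref{power_map} to go backwards along the second inflation map in the seven-term sequence of \cite{DHW}. Let $1\to N\to G\to Q\to1$ be an extension with $N$ nilpotent of class at most $c$ and of exponent dividing $e$. Let $M$ be a $Q$-module, and put $m=e\,\ell(c+1)$. Take an extension
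\[0\longrightarrow M\longrightarrow E\longrightarrow G\longrightarrow1\]
and let $K\leq E$ be the pre-image of $N$. Then $M$ is central in $K$ and contains all $e$-th powers of elements of $K$, and $K$ has class at most $c+1$. By theorem \ref{power_map}, the map $\phi(x)=x^m$ is a homomorphism $K\to M$. It commutes with conjugation by $E$, and its restriction to $M$ is multiplication by $m$. Hence $S=\{(-\phi(x),x)\mid x\in K\}$ is a normal subgroup of $M\rtimes E$, and the push-out $E'=(M\rtimes E)/S$ is an extension of $Q$ by $M$. We define
\[\theta:H^2(G,M)\to H^2(Q,M),\qquad\theta[E]=[E'].\]

\begin{proposition}
The map $\theta$ is a homomorphism that is natural in $M$. Both $\infl\circ\,\theta$ and $\theta\circ\infl$ are multiplication by $m$.
\end{proposition}
\begin{proof}
A morphism of extensions commutes with the power maps, so $\theta$ is well-defined and natural in $M$. A natural map between functors that preserve products is a homomorphism (see \cite[section 4]{DHW}).

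The map $E\to E'$, $y\mapsto(0,y)S$, induces multiplication by $m$ on $M$ and the projection $G\to Q$ on the quotients. This says that $\infl[E']=m[E]$. Now suppose that $E$ is the pull-back of an extension $E_0$ of $Q$ by $M$. Then $K=M\times N$ and $\phi$ is trivial on $N$. So $E\to E'$ factors through $E/N=E_0$, and we find that $[E']=m[E_0]$.
\end{proof}

\section{Example: The general linear groups}\label{example}

We finish by showing that the power $\lceil n/2\rceil$ of $e$ in theorem \ref{main} is the right one for odd $n$. Write $n=2k-1$, put $r=2n+1$, and fix a prime $p>r$. For $s\geq1$, let $P_s$ be the group of all matrices in $GL_r(\Z/p^s)$ that are upper unitriangular modulo $p$. This is a Sylow $p$-subgroup.

The class and the exponent of $P_s$ are easy to bound. We have $P_s=1+\mathfrak a$, where $\mathfrak a$ is the ring of matrices that are strictly upper triangular modulo $p$. A product of $r$ elements of $\mathfrak a$ is divisible by $p$. So $\mathfrak a^{rs}=0$, and $P_s$ has class less than $rs$. Since $p>r$, the $p$-th power of every element of $P_s$ is congruent to $1$ modulo $p$. So the exponent of $P_s$ divides $p^s$, and an elementary matrix shows that it equals $p^s$.

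To find a homology class of large order, we use two known results. Brun \cite{Bru} proved that for $n=2k-1\leq p-3$, the algebraic $K$-group $K_n(\Z/p^s)$ is cyclic of order $p^{k(s-1)}(p^k-1)$. Van der Kallen \cite{Kal} proved that for a local ring $A$, the map $H_n(GL_r(A))\to H_n(GL(A))$ is surjective when $r\geq2n+1$.

\begin{proposition}
The group $H_n(P_s)$ contains an element of order $p^{k(s-1)}$.
\end{proposition}
\begin{proof}
Put $A=\Z/p^s$. The space $BGL(A)^+$ is the infinite loop space of a connected spectrum $Y$. The Hurewicz map of $Y$ factors as
\[K_n(A)\longrightarrow H_n(BGL(A)^+)=H_n(GL(A))\longrightarrow H_n(Y).\]
The stable homotopy groups of spheres have no $p$-torsion in positive degrees below $2p-3$, and $n<2p-3$. So this composition is injective on the $p$-primary part. Since $p\geq n+3$, Brun's theorem gives an element of order $p^{k(s-1)}$ in $H_n(GL(A))$. By stability, the finite group $H_n(GL_r(A))$ contains such an element too, and its $p$-primary part is a quotient of $H_n(P_s)$.
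\end{proof}

Writing $e=p^s$ for the exponent of $P_s$ and using corollary \ref{finite}, we obtain
\[p^{-k}\,e^k\ \leq\ \exp H_n(P_s)\ \leq\ (nrs)^k\,e^k.\]
As $s$ tends to infinity, the class of $P_s$ grows at most logarithmically in $e$. Therefore no bound of the form $\exp H_n(G)\leq f(c)\,e^a$, with $f$ a polynomial and $a<\lceil n/2\rceil$, holds for all finite $p$-groups, even if $f$ is allowed to depend on $n$ and $p$. For $n=2$ the same conclusion follows from $H_2(\Z/e\times\Z/e)=\Z/e$.

\end{document}
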